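\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{definition}{Definition}

\title{A short proof of dual systolic isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carmon and Yehudayoff proved that in a (weakly) dual systolic graph of
dimension $d$, every set of $s>1$ vertices has edge expansion at least
$d-8(1+\log\log s)$. Their proof starts from an entropy inequality and
improves it by an iterated bootstrapping argument. We prove the theorem by
one short induction: remove the smallest part of the set, and use the
concavity of $\log\log$. This already gives the better bound
$d-4-2\log\log s$.

A second short argument gives $d-2-\log\log s$. For weakly dual systolic
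graphs, the constant in front of $\log\log s$ is then optimal.
\end{abstract}

\maketitle

\section{Introduction}

An isoperimetric inequality says that many edges must leave a small set of
vertices. In the boolean cube, a set of size $s$ induces a graph of average
degree at most $\log s$, and all other edges touching the set leave
it.\footnote{A logarithm with no subscript has base two.}
This note concerns graphs in which $\log s$ can be replaced by $\log\log s$.

These graphs have a geometric origin. Januszkiewicz and \'Swi\k{a}tkowski
built high-dimensional simplicial complexes without empty
squares~\cite{JS03,JS06}, which were later applied in learning
theory~\cite{BCDMY}. Carmon and Yehudayoff~\cite{CY} isolated a
combinatorial property of the duals of these complexes, which we now recall.

Let $G=(V,E)$ be a $d$-regular graph whose edges are colored by
$\{1,\ldots,d\}$ so that each color class is a perfect matching. We refer to
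$d$ as the {\em dimension}. Write $G_{-i}$ for $G$ with the edges of color
$i$ removed. Call the color $i$ {\em simple} if every edge of color $i$
joins two different components of $G_{-i}$, and no two such edges join the
same pair of components. Equivalently, contracting all other colors creates
neither loops nor parallel edges.

\begin{definition}
The graph $G$ is {\em dual systolic} if all of its colors are simple.
It is {\em weakly dual systolic} if the color $d$ is simple and, when $d>1$,
each component of $G_{-d}$ is weakly dual systolic of dimension
$d-1$.\footnote{In~\cite{CY}, loops are excluded by a separate requirement,
that of being a (weak) pseudo-cube. Every graph that satisfies the
definitions there satisfies the ones here.}
\end{definition}

\subsection{Isoperimetry}

For a finite non-empty set $U\subseteq V$, let $e(U)$ count the edges with
both ends in $U$, and let $\partial(U)$ count the edges with exactly one end
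in $U$. By regularity, the {\em edge expansion} of $U$ is
\begin{equation}\label{eq:expansion}
\phi(U)=\frac{\partial(U)}{|U|}=d-\frac{2e(U)}{|U|}.
\end{equation}
For an integer $s$, the {\em isoperimetric profile} $P_G(s)$ is the minimum
of $\phi(U)$ over the sets of size $s$. The main result of~\cite{CY}
(Theorems~2 and~4 there) is the following.

\begin{theorem}[Carmon and Yehudayoff]\label{thm:CY}
If $G$ is dual systolic or weakly dual systolic of dimension $d$, then for
all $s>1$,
$$P_G(s)\geq d-8(1+\log\log s).$$
\end{theorem}

The only earlier proof we know of is the original one. It first establishes
$P_G(s)\geq d-\log s$ by extending an entropy argument of
Samorodnitsky~\cite{Sam}. A double induction with three cases then shows that
a bound $d-g(s)$ yields the bound $d-g(2^{4/\epsilon})-\epsilon\log s$.
Optimizing $\epsilon$ and iterating gives $d-4\ell\log^{1/\ell}s$ for every
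positive integer $\ell$, and finally $\ell$ is optimized.

{\em Can the $\log\log$ bound serve as its own induction hypothesis?}
It can, once it is normalized to vanish at one. For real $x\geq 1$, let
$$f(x)=\log\log_{3/2}\big(x+\tfrac12\big).$$

\begin{theorem}\label{thm:main}
If $G$ is dual systolic or weakly dual systolic of dimension $d$, then for
all $s\geq1$,
$$P_G(s)\geq d-2f(s).$$
\end{theorem}

Theorem~\ref{thm:CY} follows. Indeed, for $s\geq2$ we have
$s+\frac12\leq s^2\leq(3/2)^{4\log s}$, so
$$2f(s)\leq 4+2\log\log s\leq 8(1+\log\log s).$$

The whole proof of Theorem~\ref{thm:main} is in Section~\ref{sec:main}.
Its combinatorial ingredients come from~\cite{CY}. The proof of Lemma~7
there also splits a set along the top color and removes one part. In one
case it bounds the number of edges leaving that part by the size of the
part, and in another by the number of parts. The map $a\mapsto a+a^2$ appears
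in their lower bound on the number of vertices. What we add is that, for the
{\em smallest} part, concavity combines the two bounds into exactly the
inequality that the induction needs. The entropy bound, the cases, the
parameter $\epsilon$ and the iteration then become unnecessary.

Two more ingredients are classical. Counting edges by recursively cutting
along matchings is a standard approach for the cube and related
graphs~\cite{Graham,Hart}. The shift by $\frac12$ is the usual completion of
the square for quadratic recurrences (see, e.g.,~\cite{AS}).

\subsection{The optimal constant}

{\em What is the correct constant in front of $\log\log s$?}
Treating all parts at once, instead of removing one of them, saves the
factor of two. This refinement is proved in Section~\ref{sec:sharp}, and is
not needed for Theorem~\ref{thm:CY}.

\begin{theorem}\label{thm:sharp}
If $G$ is dual systolic or weakly dual systolic of dimension $d$, then for
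all $s>1$,
$$P_G(s)\geq d-f(s)\geq d-2-\log\log s.$$
\end{theorem}

The {\em clique products} $CP^{(d)}$ of~\cite{CY} come within an additive one
of $d-f(s)$. Let $n_1=2$ and $n_k=n_{k-1}(n_{k-1}+1)$ for $k>1$.

\begin{claim}\label{clm:CP}
For each $d\geq1$, there is a weakly dual systolic graph $G$ of dimension $d$
so that $P_G(n_k)<d-f(n_k)+1$ for all $1\leq k\leq d$.
\end{claim}

\begin{proof}
The graph $CP^{(1)}$ is an edge. To form $CP^{(d)}$, take $n_{d-1}+1$ copies
of $CP^{(d-1)}$ and join every two copies by one edge of color $d$, using
each vertex once. This is possible because a copy has $n_{d-1}$ vertices, one
for each other copy. By induction, $G=CP^{(d)}$ is weakly dual systolic and
has $n_d$ vertices.

A copy of $CP^{(k)}$ in $G$ has size $n_k$ and expansion $d-k$. From
$n_k+1\leq(n_{k-1}+1)^2$ we get $n_k+1\leq 2^{2^k}<(3/2)^{2^{k+1}}$, and so
$f(n_k)<k+1$.
\end{proof}

\subsection{A discussion}

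The function $f$ is suggested by the clique products. There, parts of size
$a$ gain one edge per vertex at the price of growing to size $a+a^2$, so $f$
should increase by one under this map. Concavity says that a fraction of the
growth pays for the same fraction of the edges.

Claim~\ref{clm:CP} concerns the weak notion only. We do not know whether the
leading constant in Theorem~\ref{thm:sharp} can be lowered when all colors
are simple.

\section{Isoperimetry for (weakly) dual systolic graphs}\label{sec:main}

From now on, $G$ is dual systolic or weakly dual systolic.

\subsection{A partition}

We first restate the definitions in terms of a single set.

\begin{claim}\label{clm:parts}
Every finite $U\subseteq V$ with $e(U)>0$ can be partitioned into two or more
non-empty parts so that
\begin{enumerate}[(i)]
\item the edges between different parts form a matching, and
\item every two parts are joined by at most one edge.
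\end{enumerate}
\end{claim}

\begin{proof}
Let $i$ be the largest color of an edge inside $U$. If $G$ is dual systolic,
let $H=G_{-i}$. Otherwise, let $H$ be the spanning subgraph formed by the
colors smaller than $i$. In both cases, each edge of color $i$ joins two
different components of $H$, and no two of these edges join the same pair.
In the first case this is the definition. In the second, it holds because
each component of the subgraph formed by the colors $1,\ldots,i$ is weakly
dual systolic of dimension $i$.

Partition $U$ according to the components of $H$. The edges between different
parts are exactly the edges of color $i$ inside $U$. This gives (i) and (ii),
and because such an edge exists, there are at least two parts.
\end{proof}

\subsection{The induction}

The function $f$ is increasing and concave, being a composition of such
functions, and $f(1)=0$. Because $a+a^2+\frac12\geq(a+\frac12)^2$, for all
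$a\geq1$ we have
\begin{equation}\label{eq:square}
f(a+a^2)\geq f(a)+1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:expansion}, we need to show that $e(U)\leq sf(s)$ for every set
$U$ of size $s\geq 1$. We use induction on $s$. The inequality is trivial if
$e(U)=0$, and in particular if $s=1$.

Otherwise, let $A$ be a smallest part in the partition from
Claim~\ref{clm:parts}. Let $a=|A|$, and let $t$ be the number of edges
between $A$ and $U\setminus A$. By (i), these edges start at distinct
vertices of $A$. By (ii), they end in distinct parts, each of size at least
$a$. Hence,
$$t\leq a\qquad\text{and}\qquad s\geq a+ta.$$
The number $a+ta$ is thus the convex combination
$(1-\frac ta)\,a+\frac ta\,(a+a^2)$. By concavity and~\eqref{eq:square},
$$f(s)\geq f(a+ta)\geq f(a)+\frac ta.$$
Applying the induction hypothesis to $A$ and to $U\setminus A$, we conclude
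that
\begin{align*}
e(U)&=e(A)+t+e(U\setminus A)\\
&\leq a\Big(f(a)+\frac ta\Big)+(s-a)f(s-a)\\
&\leq af(s)+(s-a)f(s)=sf(s).\qedhere
\end{align*}
\end{proof}

\section{Isoperimetry with the optimal constant}\label{sec:sharp}

Here we use a two-variable form of~\eqref{eq:square}: for all $a,b\geq1$,
\begin{equation}\label{eq:two}
f\Big(ab+\frac{a+b}{2}\Big)\geq 1+\frac{f(a)+f(b)}{2}.
\end{equation}
To verify it, let $\alpha=\log_{3/2}(a+\frac12)$ and
$\beta=\log_{3/2}(b+\frac12)$. Because
$ab+\frac{a+b}{2}+\frac12\geq(a+\frac12)(b+\frac12)$, the left side is at
least $\log(\alpha+\beta)$. The right side equals $\log(2\sqrt{\alpha\beta})$,
and $\alpha+\beta\geq2\sqrt{\alpha\beta}$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The bound $f(s)\leq2+\log\log s$ was checked after the statement of
Theorem~\ref{thm:main}. By~\eqref{eq:expansion}, it is therefore enough to
show that $2e(U)\leq sf(s)$ for every set $U$ of size $s\geq1$. We again use
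induction on $s$, and may assume that $e(U)>0$.

Take the partition from Claim~\ref{clm:parts}. Let $M$ be the matching of
edges between different parts, and let $a_v$ be the size of the part
containing $v$. We count ordered pairs of vertices of $U$. Exactly
$\sum_{v\in U}a_v$ pairs lie within a part. An edge $\{u,v\}\in M$ accounts
for the $2a_ua_v$ pairs that lie across the two parts it joins, and by (ii)
no pair is accounted for twice. So,
\begin{equation}\label{eq:pairs}
\sum_{v\in U}a_v+\sum_{\{u,v\}\in M}2a_ua_v\leq s^2.
\end{equation}
Distribute this sum among the vertices by setting
$$w_v=\begin{cases}
a_ua_v+\frac{a_u+a_v}{2}&\text{if $v$ is matched to $u$ in $M$,}\\
a_v&\text{if $v$ is not matched in $M$.}
\end{cases}$$
The weights add up to the left side of~\eqref{eq:pairs}, so their average is
at most $s$. Using Jensen's inequality, then~\eqref{eq:two} at both ends of
each edge of $M$, and then the induction hypothesis for each part $A$, we get
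\begin{align*}
sf(s)&\geq\sum_{v\in U}f(w_v)\\
&\geq2|M|+\sum_{v\in U}f(a_v)\\
&=2|M|+\sum_A|A|\,f(|A|)\\
&\geq2|M|+\sum_A2e(A)=2e(U).\qedhere
\end{align*}
\end{proof}

\end{document}
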